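\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Sl}{\mathrm{Sl}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sq}{\mathrm{Sq}}

\title[Oriented field theories and Khovanov homotopy]{Oriented field theories and the Khovanov homotopy type}
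\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Khovanov homology \cite{khovanov} comes from applying the $1+1$-dimensional field theory of the Frobenius algebra $\Z[x]/x^2$ to a cube of cobordisms. Hu, Kriz and Kriz \cite{hkk} set out to lift this field theory to modules over a ring spectrum. They proved that a modular functor, i.e.\ a field theory valued in matrices over a symmetric bimonoidal groupoid, can be realized in modules over the $K$-theory spectrum of the groupoid (\cite{hkk}, Theorem 1.1). They also found that Khovanov's theory does not refine to a vector space valued modular functor on oriented surfaces, and they gave two substitutes.

The first substitute is monoidal and takes values in modules over connective $K$-theory $ku$, but it needs a spin structure which is antiperiodic on the boundary. The second reformulates the construction of Lipshitz and Sarkar \cite{ls}. It takes values in spectra and produces the Khovanov homotopy type $M(L)$ of a link (\cite{hkk}, Theorem 1.2; see \cite{lls} for the comparison and \cite{icm} for a survey). However, it needs the surfaces to be embedded in $S^2\times[0,1]$, and it is not monoidal.

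In this paper we remove the embedding from the second construction and the spin structure from the first. We also determine exactly the ring spectra over which no structure beyond an orientation is needed.

Let $\Bord$ be the symmetric monoidal $\infty$-category of oriented $1+1$-cobordisms. Let $\mA$ be its quotient in which diffeomorphisms are taken up to isotopy. By a {\em Khovanov theory} over an $E_\infty$-ring spectrum $R$ we mean a symmetric monoidal functor from a cobordism category to $R$-modules which lifts Khovanov's field theory. It is {\em graded} if it also lifts the quantum grading (Definition \ref{dtheory}). Let $\mA^\ell$ be the variant of $\mA$ in which every component of genus one carries a line in the real first homology of the capped-off torus (Section \ref{sdec}). Let $\mS_2$ be the category of matrices of finite sets.

\begin{theorem}\label{tsphere}
There is a symmetric monoidal functor $\mL^\ell:\mA^\ell\to\mS_2$ whose realization $Z^\ell$ is a graded Khovanov theory over the sphere spectrum $\Sph$. The cube of resolutions of a diagram of an oriented link $L$ has a preferred lift to $\mA^\ell$. The total cofiber of $Z^\ell$ on this cube, desuspended by the number of negative crossings, is $M(L)$.
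\end{theorem}

Thus the Khovanov homotopy type itself comes from a modular functor on abstract surfaces. The next question is when the lines can be forgotten. Put
$$G=SL_2(\Z),\qquad \delta=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad D=\langle\delta\rangle,\qquad P=\{\pm1\}\times D.$$
Let $\vartheta\in R^0(BP)$ be the transfer of $1$ along the double cover $BD\to BP$. The action of $G$ on $\R^2$ defines a complex line bundle $\lambda$ on $BG$, which is the Hodge bundle up to duality. The vector $e_1$ trivializes $\lambda$ over the circle $BD$. Hence $\lambda$ extends to the space
$$Y=BG\cup_{BD}e^2$$
obtained by killing the Dehn twist. Our main result is the following.

\begin{theorem}\label{tmain}
For an $E_\infty$-ring spectrum $R$, the following are equivalent.
\begin{itemize}
\item[(a)] There is a Khovanov theory over $R$ on $\mA$.
\item[(b)] There is a graded Khovanov theory over $R$ on $\Bord$.
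\item[(c)] The virtual bundle $\lambda^{2}-\lambda$ on $Y$ is $R$-orientable.
\item[(d)] The class $\vartheta$ lies in the image of $R^0(BG)\to R^0(BP)$.
\item[(e)] The graded theory $R\wedge Z^\ell$ factors through the forgetful functor $\mA^\ell\to\mA$.
\end{itemize}
A theory on $\mA$ as in {\rm (e)} assigns $R\wedge M(L)$ to every diagram of $L$.
\end{theorem}

\begin{corollary}\label{cmain}
Let $\eta\in\pi_1R$ be the image of the Hopf map.
\begin{enumerate}
\item The conditions of Theorem \ref{tmain} hold if $R$ is complex orientable, or if $2$ is invertible in $\pi_0R$. In particular, they hold for $ku$ and for $MU$.
\item If $\eta\neq0$, there is no Khovanov theory over $R$ on $\Bord$, graded or not. This applies to $\Sph$, $ko$, $tmf$ and $MSU$.
\item There is an $E_\infty$-ring with $\eta=0$ for which the conditions fail.
\end{enumerate}
\end{corollary}

\noindent
{\bf Comments:} 1. Part (1) provides the oriented $ku$-module field theory which was the original aim of \cite{hkk}. This does not contradict their obstruction, which concerns flat vector bundles. Part (2) shows that some extra structure in Theorem \ref{tsphere} is unavoidable. The complex orientation in (1) is not required to be $E_\infty$.

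2. We do not classify all Khovanov theories, and we identify the link invariant only for those in (e). For ungraded theories on $\Bord$, as opposed to $\mA$, we obtain the necessary condition $\eta=0$ but no exact criterion. The isotopy invariance of $M(L)$ is quoted from \cite{ls,hkk}.

3. After their Theorem 1.1, the authors of \cite{hkk} ask whether the realization can be made monoidal up to isomorphism in symmetric spectra, and they suspect that it cannot. We confirm this in Proposition \ref{pstrict}. So ``monoidal'' must be read in the $\infty$-categorical sense above.

\medskip

Several ideas come from earlier work. The labelling rule of Section \ref{sfunctor} is that of \cite{hkk}, and Lemma \ref{ltorus} is a version in families of their argument with Dehn twists and the element $-1\in G$. The ladybug matching is due to \cite{ls}, and homological descriptions of it appear in \cite{hkk,lls,tangles}. Lagrangian subspaces are a standard device for resolving anomalies of three-dimensional theories \cite{turaev}. Half of Lemma \ref{lorient} adapts Quillen's formula for the transfer of a cyclic cover \cite{quillen}. The principle that a field theory can be built one genus at a time is developed by Barkan and Steinebrunner (see \cite{steinebrunner}); we do not use their results. For the realization of modular functors in twisted $K$-theory, see \cite{klai}.

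Here is the plan of the paper. Section \ref{scob} introduces decorated cobordism categories, and Section \ref{sfunctor} constructs a universal Khovanov functor on them. In Section \ref{scube} we apply it to the cube of a link and prove Theorem \ref{tsphere}. Section \ref{storus} studies families of tori. Theorem \ref{tmain} and its corollary are proved in Section \ref{sproof}.

\section{Cobordism categories and field theories}\label{scob}

\subsection{Nerves}\label{snerve}
The objects of $\Bord$ are finite disjoint unions of parametrized circles. Its mapping spaces are the disjoint unions of the spaces $B\Diff(\Sigma\text{ rel }\partial)$ over the oriented cobordisms $\Sigma$. Replacing each mapping space by its fundamental groupoid gives $\mA$. All diffeomorphisms preserve orientation.

Put $\mI=\mathrm{Fin}_*\times\Delta^{op}$. A functor from $\mI$ to spaces which satisfies the Segal conditions in both variables determines functorially, by completion \cite{rezk}, a symmetric monoidal $\infty$-category with the same mapping spaces. We call the functor a {\em nerve} of that category.

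The category $\mA$ has a nerve $N\mA$ whose value at $(\langle m\rangle,[n])$ is the groupoid of $m$-tuples of strings of $n$ composable cobordisms. Morphisms are isotopy classes of diffeomorphisms of the cobordisms, which are allowed to permute the parametrized circles compatibly. Let $\mX\to\mI$ be the Grothendieck construction of $N\mA$; it is an ordinary category. A morphism $\xi\to\xi'$ of $\mX$ discards some of the cobordisms of $\xi$ and builds those of $\xi'$ from the remaining ones and from cylinders, by gluing and disjoint union.

\subsection{Target categories}
Let $\Mod_R^q$ be the symmetric monoidal $\infty$-category of $\Z$-graded $R$-modules and homogeneous morphisms of arbitrary degree. The grading introduces no signs. Forgetting it gives a symmetric monoidal functor to $\Mod_R$.

A {\em rig} will mean an $E_\infty$-semiring space \cite{ggn}. Symmetric bimonoidal groupoids are rigs, and the groupoid $\mS$ of finite sets is the initial one. The space $\Omega^\infty R$ is also a rig. For a rig $\mC$, let $\mC_2$ be the symmetric monoidal $\infty$-category of free $\mC$-modules on finite graded sets, with homogeneous morphisms. Morphisms are homogeneous matrices with entries in $\mC$, composition is the matrix product, and the tensor product is the Kronecker product. For a groupoid $\mC$, this is a graded version of the category $\mC_2$ of \cite{hkk}. We use the nerve $N\mC_2$ whose space of objects is the groupoid of finite graded sets. It is natural in $\mC$.

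The category $(\Omega^\infty R)_2$ is a full subcategory of $\Mod_R^q$. So a map of rigs $\mC\to\Omega^\infty R$ gives a symmetric monoidal {\em realization} functor $\mC_2\to\Mod^q_R$. For $\mC=\mS$ and $R=\Sph$ this is group completion, the $K$-theory functor used in \cite{hkk}.

\subsection{Definition:}\label{dtheory}
A {\em Khovanov theory over $R$} on $\Bord$, $\mA$ or $\mA^\ell$ is a symmetric monoidal functor $Z$ to $\Mod_R$ with the following property. The module $V=Z(S^1)$ is free on two classes $1,x\in\pi_0V$, and the Frobenius algebra $\pi_0V$ is
$$(\pi_0R)[x]/x^2,\qquad \epsilon(1)=0,\quad\epsilon(x)=1.$$
The theory is {\em graded} if it is given as a functor to $\Mod_R^q$, the classes $1,x$ have degrees $1,-1$, and $Z(\Sigma)$ has degree $\chi(\Sigma)$.

\subsection{Slopes}\label{sslope}
For a connected surface $t$ of genus one, let $H_t$ be the quotient of $H_1(t;\Z)$ by the image of $H_1(\partial t;\Z)$. The intersection form makes it an oriented lattice of rank two. A {\em slope} in such a lattice $H$ is a direct summand $p$ of rank one. We write $\Sl(H)$ for the set of slopes, and $or(p)$ for the two-element set of generators of $p$.

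Suppose that a connected surface $t'$ of genus one is cut along disjoint circles into connected pieces, with dual graph $\Gamma$. The genera of the pieces and the first Betti number of $\Gamma$ add up to $1$, so there are two cases.

In the {\em tree case}, $\Gamma$ is a tree and exactly one piece $t$ has genus one. The inclusion induces an isomorphism $H_t\to H_{t'}$.

In the {\em cycle case}, all pieces have genus zero and $\Gamma$ has exactly one cycle. The edges of the cycle correspond to the nonseparating circles. A direction of the cycle coorients these circles, and hence orients them. They then all represent the same primitive element of $H_{t'}$. So the cutting determines a slope $p_{t'}$, and the two directions of the cycle correspond to the two elements of $or(p_{t'})$.

These isomorphisms and slopes are compatible with cutting the pieces further.

\subsection{Construction:}\label{sdec}
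The groupoid of oriented lattices of rank two is equivalent to $BG$. A {\em decoration} is a functor $E$ from this groupoid to spaces, together with a natural transformation $\Sl\to E$. Write $E_{hG}$ for its homotopy colimit. The group $G$ acts transitively on $\Sl(\Z^2)$ with stabilizer $P$, so we have a map $BP=\Sl_{hG}\to E_{hG}$.

For $\xi\in\mX$, let $t$ run through the components of genus one of all the cobordisms in $\xi$, and form the set-valued decoration
$$F_\xi(H)=\Sl(H)\amalg\coprod_t\mathrm{Iso}(H_t,H).$$
By the Yoneda lemma, the space of maps of decorations $F_\xi\to E$ is $\prod_tE(H_t)$. Given $\xi\to\xi'$, Section \ref{sslope} assigns to each component $t'$ of genus one in $\xi'$ an element of $F_\xi(H_{t'})$. This is a map $F_{\xi'}\to F_\xi$, and it makes $F$ a contravariant functor on $\mX$.

The functor $\xi\mapsto\Map(F_\xi,E)$ classifies a left fibration over $\mX$. Composing with $\mX\to\mI$ gives a left fibration over $\mI$, that is, a functor
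\begin{equation}\label{enerve}
N\mA^E(i)=\operatorname*{hocolim}_{\xi\in N\mA(i)}\ \prod_tE(H_t).
\end{equation}
It inherits the Segal conditions from $N\mA$, and so defines a symmetric monoidal $\infty$-category $\mA^E$, functorially in $E$. A morphism of $\mA^E$ is a cobordism with a point of $E(H_t)$ for each component $t$ of genus one. A component of genus one which is newly created by composition receives the image of its slope. Formula \eqref{enerve} shows that $E\mapsto N\mA^E$ preserves sifted colimits.

The terminal decoration $*$ gives $\mA$. The decoration
$$\ell(H)=\{\text{lines in }H\otimes\R\}\cong\R P^1$$
gives $\mA^\ell$. The mapping spaces of $\mA^\ell$ are $1$-types, so it is a $\star$-category in the sense of \cite{hkk}.

\section{A universal Khovanov functor}\label{sfunctor}

\subsection{Labellings}
We label circles by $1$ or $x$. In a string of cobordisms, regard a label as an arrow across the circle, pointing forward for $1$ and backward for $x$. For a connected surface with labelled boundary, let $g$ be its genus and $o$ the number of arrows pointing out of it. The surface is {\em admissible} if
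$$g+o=1.$$
An arbitrary surface is admissible if all its components are.

A connected cobordism with $b$ boundary circles changes the degree of the labels by $2o-b$. This equals $\chi=2-2g-b$ exactly when the cobordism is admissible. For discs and pairs of pants, the admissible labellings are precisely the nonzero structure constants of the Frobenius algebra $\Z[x]/x^2$. A cylinder is admissible if and only if its two labels agree.

\begin{lemma}\label{lglue}
Let a connected surface $\Sigma$ with labelled boundary be cut into connected pieces, with dual graph $\Gamma$. Let $\Lambda$ be the set of labellings of the cutting circles which make all pieces admissible.

If $\Sigma$ is not admissible, $\Lambda$ is empty. If $\Sigma$ is admissible and $\Gamma$ is a tree, $\Lambda$ has one element. Otherwise we are in the cycle case, with some slope $p$, and there is a bijection $\Lambda\to or(p)$. It sends a labelling to the class of any nonseparating cutting circle, oriented by its arrow.
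\end{lemma}

\begin{proof}
A labelling directs the edges of $\Gamma$. Counting vertices and edges gives
$$\sum_v(g_v+o_v-1)=g+o-1,$$
which proves the first claim. Suppose now that $\Sigma$ is admissible.

If $\Gamma$ is a tree, exactly one vertex, the root, has genus one or carries an outward arrow of $\partial\Sigma$. The pieces are admissible if and only if the root has no outgoing edge and every other vertex has exactly one. This means that all edges point toward the root.

If $\Gamma$ is not a tree, then $g=1$, $o=0$, and all pieces have genus zero. The condition is that every vertex has exactly one outgoing edge. This means that the cycle is coherently directed and all other edges point toward it.
\end{proof}

For a rig $\mC$, let $E_\mC$ be the following decoration. As a functor it is constant with value the underlying space of $\mC$. A slope $p$ is sent to the image of the set $or(p)$ under the unit $\mS\to\mC$.

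\begin{proposition}\label{puniv}
There are symmetric monoidal functors
$$\mL_\mC:\mA^{E_\mC}\to\mC_2,$$
natural in the rig $\mC$, with the following values. A set $A$ of circles goes to the graded set $\{1,x\}^A$. A cobordism $\Sigma$, decorated by elements $c_t\in\mC$, goes to the matrix of degree $\chi(\Sigma)$ whose entry at a labelling of $\partial\Sigma$ is
\begin{equation}\label{eentry}
\begin{cases}\bigotimes_tc_t&\text{if the labelling is admissible,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
We construct a map of nerves $N\mA^{E_\mC}\to N\mC_2$, natural in $\mC$.

The forgetful functor from rigs to spaces is monadic and preserves sifted colimits. Hence rigs are freely generated under sifted colimits by the free rigs on finite sets. The functor $\mC\mapsto N\mA^{E_\mC}$ preserves sifted colimits, so it is the left Kan extension of its restriction to these free rigs (\cite{htt}, 5.5.8.15 and 5.5.8.22). It therefore suffices to construct the natural map on that full subcategory.

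The free rig on a finite set is a groupoid: an object is a finite family of monomials, and a monomial is a finite family of variables. For such $\mC$, both nerves take values in groupoids. So we need only a pseudonatural transformation of groupoid-valued pseudofunctors of $\mC$ and $i\in\mI$.

At each $i$, apply \eqref{eentry} to every cobordism of $\xi$. This is functorial for isomorphisms of decorated cobordisms. Next consider a morphism $\xi\to\xi'$ in $\mX$, a cobordism $\Sigma'$ of $\xi'$, and a labelling of $\partial\Sigma'$. We must compare two matrix entries.

The first is obtained by applying \eqref{eentry} to $\xi$ and then taking matrix and Kronecker products. It is
\begin{equation}\label{efirst}
\bigoplus_{\beta\in\Lambda}\ \bigotimes_tc_t,
\end{equation}
where $t$ runs through the pieces of genus one in $\Sigma'$, and $\Lambda$ is the set of labellings of the gluing circles making all pieces admissible. The second is obtained by gluing first. If $\Sigma'$ is not admissible, both entries are $0$ by Lemma \ref{lglue}. Otherwise every $t$ lies in a component of genus one of $\Sigma'$, which inherits the decoration $c_t$. Let $K$ be the set of the remaining components of genus one, which are in the cycle case. The second entry is then
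\begin{equation}\label{esecond}
\bigotimes_tc_t\otimes\bigotimes_{t'\in K}\ \bigoplus_{or(p_{t'})}1
\;\cong\bigoplus_{\prod_{t'\in K}or(p_{t'})}\ \bigotimes_tc_t.
\end{equation}
Lemma \ref{lglue}, applied to each component, gives a bijection
\begin{equation}\label{ebij}
\Lambda\longrightarrow\prod_{t'\in K}or(p_{t'}),
\end{equation}
and hence an isomorphism from \eqref{efirst} to \eqref{esecond}. Cylinders go to identity matrices, so this also covers the insertion of cylinders.

It remains to check coherence. All the isomorphisms involved, including the coherence isomorphisms of the two nerves, are induced by distributivity and by bijections of index sets which do not depend on $\mC$. They are therefore compatible with maps of rigs, and two of them agree if the bijections of the sets of summands agree. So we need only compare, for $\xi\to\xi'\to\xi''$, the bijection \eqref{ebij} for the composite with the one obtained in two steps.

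Consider a component $t''$ of genus one in $\xi''$ whose pieces in $\xi$ all have genus zero. If its pieces in $\xi'$ also have genus zero, the two-step bijection records the oriented class of a nonseparating gluing circle of $\xi'$. That circle is parallel to a gluing circle of $\xi$ with the same arrow. If instead $t''$ contains a piece $t'$ of genus one from $\xi'$, the two-step bijection records the oriented class of a nonseparating gluing circle inside $t'$, and transports it along $H_{t'}\to H_{t''}$. In both cases the result is the class in $H_{t''}$ of a nonseparating gluing circle of $\xi$, oriented by its arrow. This is the value of the one-step bijection.
\end{proof}

\subsection{Construction:}\label{sweights}
Let $\theta_\mC:BP\to\mS\to\mC$ classify the $P$-set $\{\pm e_1\}$. The functor $E_\mC$ is constant, so the space of maps of decorations $E\to E_\mC$ is the homotopy fiber of
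\begin{equation}\label{efiber}
\Map(E_{hG},\mC)\to\Map(BP,\mC)
\end{equation}
over $\theta_\mC$. Each point of this fiber gives a symmetric monoidal functor
$$\mA^E\to\mA^{E_\mC}\to\mC_2.$$
For $\mC=\Omega^\infty R$, the map $\theta_\mC$ represents $\vartheta$, and the functor is a graded Khovanov theory.

For $E=\ell$ and $\mC=\mS$, assign to a line its set of two rays. This extends $p\mapsto or(p)$, and so defines
$$\mL^\ell:\mA^\ell\to\mS_2.$$
Its realization over $\Sph$ is the theory $Z^\ell$.

\medskip
\noindent
{\bf Comment:} Take $E=*$ and $\mC=\coprod BU(n)$. The bundle $1\oplus\lambda$ on $BG$ restricts on $BP$ to the permutation bundle of $\{\pm e_1\}$, since $\pm e_1$ trivialize $\lambda$ up to sign. This gives an explicit oriented theory over $ku$. The isomorphism of bundles used here is not flat, which is how the obstruction of \cite{hkk} is avoided.

\section{The cube of a link diagram}\label{scube}

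\subsection{The embedded cube}\label{sembedded}
Let $\mD\subset S^2$ be a diagram of $L$ with $n$ crossings, $n_-$ of them negative. With the conventions of \cite{hkk}, its resolutions and saddles form a cube of cobordisms embedded in $S^2\times[0,1]\subset S^3$. Choose a checkerboard colouring of $\mD$, orient each cobordism as the boundary of its black side, and parametrize the circles accordingly. This gives a functor
$$Q_\mD:\{0\to1\}^n\to\mA.$$
A theory $Z$ on $\mA$ {\em assigns} to $\mD$ the $n_-$-fold desuspension of the total cofiber of $Z\circ Q_\mD$.

We recall the cube in $\mS_2$ which defines $M(L)$ (\cite{hkk}, Sections 3--5). Its matrix entry at a labelling is empty unless the labelling is admissible. In that case it is a product of two-element sets, one for each component $t$ of genus one. The lattice $H_t$ has a basis $\alpha,\beta$ of cycles bounding on the two sides of the capped-off torus, and the two-element set is
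\begin{equation}\label{eladybug}
\bigl\{\{\alpha,\beta\},\{-\alpha,-\beta\}\bigr\}.
\end{equation}
When $t$ is glued from pieces of genus zero, a labelling of the gluing circles is sent to the element containing a nonseparating gluing circle, oriented by its arrow. The two conventions for the relative sign of $\alpha$ and $\beta$ are the two ladybug matchings, and they give equivalent spectra \cite{ls}. The spectrum $M(L)$ is the $n_-$-fold desuspension of the total cofiber of the realization of this cube. It is equivalent to the Lipshitz--Sarkar spectrum (\cite{lls}, Theorem 3).

\subsection{Proof of Theorem \ref{tsphere}:}
We constructed $\mL^\ell$ and $Z^\ell$ in Section \ref{sweights}. It remains to lift the cube.

Let $t$ be a component of genus one of a cobordism in the cube. For a cycle $h$ on $t$, let $q_t(h)$ be the linking number in $S^3$ of $h$ with its normal push-off. Cap off $t$ by disjoint discs in the two balls complementary to $S^2\times[0,1]$. Then $q_t$ is the self-linking form of a closed torus in $S^3$, so it is a quadratic form on $H_t$. It does not depend on the discs or on the side of the push-off.

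The cycles $\alpha$ and $\beta$ have self-linking zero. Their two mutual linking numbers are $0$ and $\pm1$. So exactly one choice of their relative sign gives
$$q_t(a\alpha+b\beta)=ab.$$
This choice depends only on the orientation of $S^3$, and is therefore one of the two conventions above. Let $J_t\subset\ell(H_t)$ be the set of lines on which $q_t\geq0$. It is a closed arc with endpoints $\R\alpha$ and $\R\beta$.

In the tree case, the isomorphism $H_t\to H_{t'}$ preserves self-linking, so it carries $J_t$ to $J_{t'}$. In the cycle case, a gluing circle and its push-off are disjoint circles in one level sphere. They do not link, so the slope lies in $J_{t'}$.

A lift of $Q_\mD$ to $\mA^\ell$ is given by a point in the homotopy limit of the spaces $\prod_t\ell(H_t)$ over the simplices of the nerve of the cube. We have just seen that the contractible subspaces $\prod_tJ_t$ form a subdiagram. Its homotopy limit is contractible, and this defines the preferred lift $\widetilde Q_\mD$.

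Over $J_t$, the double cover by rays is trivial. Its two sheets are the components of $\{h\neq0: q_t(h)\geq0\}$. One of them contains $\alpha$ and $\beta$, and the other contains $-\alpha$ and $-\beta$. Hence the entries \eqref{eentry} of $\mL^\ell\circ\widetilde Q_\mD$ are products of the sets \eqref{eladybug}, and the bijections \eqref{ebij} are those of Section \ref{sembedded}. So $\mL^\ell\circ\widetilde Q_\mD$ is isomorphic to the cube defining $M(L)$.
\qed

\section{Families of tori}\label{storus}

\begin{lemma}\label{lhomology}
The map $BP\to\ell_{hG}$ is an isomorphism on integral homology, and hence a stable equivalence.
\end{lemma}

\begin{proof}
The line $\R$ is the universal cover of the circle of rays in $\R^2$, and also of $\R P^1$. Let $\widetilde G$ be the group of lifts to $\R$ of the transformations by which $G$ acts on rays. It is the braid group on three strands, i.e.\ the group of the trefoil, and the lift $\widetilde\delta$ of $\delta$ which has fixed points is a meridian (\cite{milnor}, \S10). The trefoil complement is an aspherical homology circle. So $D\to\widetilde G$, $\delta\mapsto\widetilde\delta$, is a homology isomorphism.

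We have $\ell_{hG}=B\widehat G$, where $\widehat G$ consists of the pairs $(g,h)$ with $g\in G$ and $h$ a lift of the action of $g$ on $\R P^1$. Such an $h$ lifts the action on rays of $\varepsilon g$ for exactly one sign $\varepsilon$. The map $(g,h)\mapsto(\varepsilon,h)$ is an isomorphism $\widehat G\cong\{\pm1\}\times\widetilde G$. The homomorphism $P\to\widehat G$ picks the lifts which fix a point over $\R e_1$. It is thus the product of the identity of $\{\pm1\}$ with $D\to\widetilde G$, and the K\"unneth theorem finishes the proof.
\end{proof}

\begin{lemma}\label{lorient}
Conditions {\rm (c)} and {\rm (d)} of Theorem \ref{tmain} are equivalent.
\end{lemma}

\begin{proof}
We work with local systems of $R$-modules on $BG$. Write $S^\lambda$ for the fiberwise one-point compactification and $S(\lambda)$ for the circle bundle. After multiplying an orientation by a unit of $\pi_0R$, condition (c) says that there is an equivalence
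$$\phi:R\wedge S^{\lambda^2}\to R\wedge S^\lambda$$
over $BG$ whose restriction to $BD$ is homotopic to the identity in the trivializations given by $e_1$.

Assume that $\phi$ exists. Let $s:S^\lambda\to S^{\lambda^2}$ be the squaring map. Then $\phi\circ s$ is an endomorphism of an invertible local system, and so it is a class $\tau\in R^0(BG)$. Over $BP$, the bundle $\lambda^2$ has the nonzero section $(\pm e_1)^2$. Its preimage under $s$ is the double cover $BD\to BP$. Collapse the complement of a small disc around this section. This shows that $s$ is homotopic over $BP$ to the transfer of its derivative at $e_1$, which over $BD$ is the identity in our trivializations. By the projection formula, $\tau|_{BP}=\tr(1)=\vartheta$.

Conversely, let $\tau\in R^0(BG)$ restrict to $\vartheta$. The total space of $S(\lambda^2)$ is $\ell_{hG}$. The double cover $S(\lambda)\to S(\lambda^2)$ restricts over $BP$ to $BD\to BP$. By Lemma \ref{lhomology}, the pullback of $\tau$ to $S(\lambda^2)$ is therefore the transfer of $1$ along this double cover. In other words, the left square of
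$$
\begin{array}{ccccccc}
R\wedge S(\lambda^2)_+&\to&R&\to&R\wedge S^{\lambda^2}&\overset{\partial}{\to}&\Sigma R\wedge S(\lambda^2)_+\\[2pt]
\downarrow{\scriptstyle\tr}&&\downarrow{\scriptstyle\tau}&&\downarrow{\scriptstyle\phi}&&\downarrow{\scriptstyle\Sigma\tr}\\[2pt]
R\wedge S(\lambda)_+&\to&R&\to&R\wedge S^{\lambda}&\overset{\partial}{\to}&\Sigma R\wedge S(\lambda)_+
\end{array}
$$
commutes up to homotopy. The rows are cofiber sequences, so there is a map $\phi$ completing the diagram.

Over $BD$, the rows and the transfer are constant families. The lower map $\partial$ has a retraction $r$, given by collapsing the section $e_1$. Hence $\phi|_{BD}\simeq r\circ\Sigma\tr\circ\partial$ is the constant family on a stable self-map of $S^2$. That map has degree one, since the transfer of the connected double cover of a circle preserves fundamental classes. So $\phi$ is an equivalence on each fiber, and it is the identity over $BD$.
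\end{proof}

Let $Z$ be a Khovanov theory on $\Bord$. The linear action of $G$ on $\R^2/\Z^2$ is a family of closed surfaces, to which $Z$ assigns a class $\tau_Z\in R^0(BG)$. In the same way, the sphere gives $z\in R^0(B\Diff(S^2))$.

\begin{lemma}\label{ltorus}
In $R^0(BP)$ we have
$$\tau_Z|_{BP}=\vartheta+z_1y_1+z_2y_2$$
for some classes $y_1,y_2$, where $z_1$ and $z_2$ are pullbacks of $z$.
\end{lemma}

\begin{proof}
Let $f:\R\to\R$ be a smooth odd function with $f(v+1)=f(v)+1$. The diffeomorphism $(u,v)\mapsto(u+f(v),v)$ of $\R^2/\Z^2$ commutes with $-1$, so it defines an action of $P$. These functions form a convex set containing the identity. Hence we may replace the linear action of $P$ by one for which $f$ vanishes near $[-\frac14,\frac14]$.

The circles $v=\pm\frac14$ cut the torus into an annulus $A_0$ around $v=0$ and an annulus $A_1$ around $v=\frac12$. The group $P$ preserves both annuli. The element $-1$ interchanges the two circles, and $D$ fixes them pointwise. Parametrize the circles compatibly with $-1$. Then $P$ acts on the string
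$$\emptyset\overset{A_0}{\longrightarrow}S^1\amalg S^1\overset{A_1}{\longrightarrow}\emptyset.$$
Applying $Z$, we factor $\tau_Z|_{BP}$ into maps of local systems on $BP$,
$$R\overset{c}{\longrightarrow}V\wedge_RV\overset{b}{\longrightarrow}R,$$
where $P$ acts in the middle by permuting the factors.

Write $V=R\cdot1\vee R\cdot x$. The inclusion of the first summand is the value of $Z$ on a disc. The projection to the second is $\epsilon$, the value on the opposite disc. The local system $V\wedge_RV$ is the sum of two constant ones, indexed by $11$ and $xx$, and of the one induced from the constant system on $BD$, indexed by $1x$. Accordingly,
$$\tau_Z|_{BP}=b_{11}c_{11}+b_{xx}c_{xx}+\tr(b_{1x}c_{1x}),$$
with $b_{1x},c_{1x}\in R^0(BD)$.

Capping one end of $A_1$ gives a family of discs over $BD$ with fixed boundary. This family is trivial by Smale's theorem \cite{smale}. So $b\circ(1\wedge\mathrm{id})=\epsilon$ over $BD$, and $b_{1x}=\epsilon(x)=1$. Capping one end of $A_0$ shows in the same way that $c_{1x}=1$. The last term is therefore $\vartheta$.

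Finally, $b_{11}=b\circ(1\wedge1)$ and $c_{xx}=(\epsilon\wedge\epsilon)\circ c$ are the values of $Z$ on the families over $BP$ obtained by capping both ends of $A_1$ and of $A_0$. These are families of spheres. We take $z_1=b_{11}$ and $z_2=c_{xx}$.
\end{proof}

\section{Proof of the main theorem}\label{sproof}

\subsection{Proof of Theorem \ref{tmain}:}
Conditions (c) and (d) are equivalent by Lemma \ref{lorient}.

{\bf (a) or (b) implies (d).} By Lemma \ref{ltorus}, it suffices to find a Khovanov theory on $\Bord$ with $z=0$. In case (b), $z$ is a family of endomorphisms of degree $2$ of a graded module concentrated in degree $0$, so it vanishes. In case (a), compose the given theory with $\Bord\to\mA$. The mapping class group of $S^2$ is trivial, so $z$ is the constant class $\epsilon(1)=0$.

{\bf (d) implies (e).} Put $\mC=\Omega^\infty R$. By (d), the homotopy fiber of \eqref{efiber} is nonempty for $E=*$. Choose a map of decorations $*\to E_\mC$, and let $Z$ be the resulting graded Khovanov theory on $\mA$. We have two maps of decorations,
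$$\ell\to *\to E_\mC\qquad\text{and}\qquad\ell\to E_\mS\to E_\mC.$$
The first defines the restriction of $Z$ to $\mA^\ell$. The second defines $R\wedge Z^\ell$, by the naturality in Proposition \ref{puniv}. By Lemma \ref{lhomology}, the map \eqref{efiber} is an equivalence for $E=\ell$. So the space of maps $\ell\to E_\mC$ is contractible, and the two theories are equivalent.

{\bf (e) implies (a) and (b).} Discs and pairs of pants carry no decoration. So a factorization as in (e) is a graded Khovanov theory $Z$ on $\mA$, and it pulls back to one on $\Bord$.

For the last statement, note that $Z\circ Q_\mD\simeq R\wedge(Z^\ell\circ\widetilde Q_\mD)$. Smashing with $R$ commutes with total cofibers, so Theorem \ref{tsphere} applies.
\qed

\subsection{Proof of Corollary \ref{cmain}:}
(1) If $R$ is complex orientable, every complex line bundle is $R$-orientable, so (c) holds. The class $\vartheta$ is pulled back from $B\{\pm1\}$. If $2$ is invertible, this space has the $R$-cohomology of a point, so $\vartheta=2$ and (d) holds.

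(2) Let $Z$ be a Khovanov theory on $\Bord$. The space $B\Diff(S^2)\simeq BSO(3)$ is simply connected \cite{smale}, and $z$ restricts to $\epsilon(1)=0$ on a point. So $z_1$ and $z_2$ vanish on every loop in $BP$. By Lemma \ref{ltorus}, the homomorphism $G\to\pi_1R$ induced by $\tau_Z$ agrees on $P$ with the one induced by $\vartheta$. The latter sends $\delta$ to $0$ and $-1$ to the class of a transposition, which is $\eta$. Since $G$ is generated by conjugates of $\delta$, the homomorphism is zero. Hence $\eta=0$.

(3) Let $R$ be obtained from $\Sph$ by attaching an $E_\infty$-cell along $\eta$ (cf.\ \cite{baker}). Then $H\Z\wedge R$ is the free $E_\infty$-algebra over $H\Z$ on a class $v$ of degree $2$. We use mod $2$ coefficients. The group $H_6(R)$ is spanned by $v^3$ and by the class of degree $6$ in the extended square $\Sigma^2\R P_2^\infty$. The Bockstein is nonzero on the latter, so its kernel on $H_6(R)$ is spanned by $v^3$. Let $\iota$ generate $H^0(R)$. The cell $v$ is attached by $\eta$, so $\langle\Sq^2\iota,v\rangle=1$. The Cartan formula then gives $\langle\Sq^6\iota,v^3\rangle=1$.

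Suppose that (c) holds. Restrict to the subgroup $C_4\subset G$, and let $W$ be the Thom spectrum of $\lambda-\lambda^2$ over $BC_4$, with Thom class $U$. The orientation gives a map $f:W\to R$ with $f^*\iota=U$. Let $w\in H^2(BC_4)$ be the reduction of $c_1(\lambda)$; it is a polynomial generator. The reduction of $c_1(\lambda^2)$ is zero, so the total square of $U$ is $(1+w)U$. Therefore
$$\Sq^6U=0,\qquad\Sq^4\Sq^2U=w^3U\neq0.$$
Moreover, $\Sq^1$ vanishes on $H^*(W)$. Let $y\in H_6(W)$ be dual to $w^3U$. Then $f_*y$ lies in the kernel of the Bockstein and pairs to zero with $\Sq^6\iota$. This forces $f_*y=0$. But $\langle\Sq^4\Sq^2\iota,f_*y\rangle=1$, a contradiction.
\qed

\medskip

We end with the question of strictness. Let $\mathcal{Q}$ be a topological multicategory modelling $\mA$, $\mA^\ell$, or the spin cobordism category of \cite{hkk}. Let $R$ be a commutative symmetric ring spectrum. For a multifunctor $M$ from $\mathcal{Q}$ to $R$-modules to be monoidal up to isomorphism, the empty cobordism must in particular induce an isomorphism $R\to M(\emptyset)$. This condition alone is impossible.

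\begin{proposition}\label{pstrict}
Let $R$ be $\Sph$, $MU$ or $ku$. Let $Z$ be a symmetric monoidal $\infty$-functor from $\mathcal{Q}$ to $\Mod_R$ which takes the value $2$ on some closed surface $\Sigma$. Then there is no continuous multifunctor $M$ from $\mathcal{Q}$ to $R$-modules in symmetric spectra such that $R\to M(\emptyset)$ is an isomorphism, and $M$ and $Z$ induce homotopic maps from the space of closed surfaces to $\Omega^\infty R$.
\end{proposition}

This applies, with $\Sigma$ a torus, to all the Khovanov theories constructed here and to the spin theory of \cite{hkk}.

\begin{proof}
Suppose that $M$ exists. Let $\mO(n)$ be the space of multimorphisms from $n$ copies of $\emptyset$ to $\emptyset$. Let $\mO(n)_e$ be the component of the empty surface; it is weakly contractible. Identify $M(\emptyset)$ with $R$ by means of $e\in\mO(0)_e$. Then $M$ maps each $\mO(n)$ to the strictly commutative topological monoid $\Map_R(R,R)$. These maps are invariant under permutations, they turn composition into multiplication, and $M(e)=1$.

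For $a\in\mO(0)$, the formula $\mu\mapsto\mu(a,a)$ defines a map
$$f_a:BC_2\simeq(\mO(2)_e)_{hC_2}\to\mO(0).$$
It satisfies $M\circ f_a=\gamma\cdot M(a)^2$, where $\gamma$ is induced by $M$ on $\mO(2)_e$ and does not depend on $a$. The map $f_e$ lands in $\mO(0)_e$, so $\gamma$ is homotopic to a constant. Hence so is $M\circ f_\Sigma$.

On the other hand, $f_\Sigma$ classifies the interchange on $\Sigma\amalg\Sigma$. So $Z\circ f_\Sigma$ is the total square of $2$, which is the class $2+\tr(1)\in R^0(BC_2)$ of the $C_2$-set $\{1,2\}^2$. Its image in $K^0(BC_2)$ is $3+\sigma$, where $\sigma$ is the sign representation. This class is not constant on $\R P^2$, a contradiction.
\end{proof}

\end{document}
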